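\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title{Large deviations of the obstacle problem for the generalized Dean--Kawasaki equation and of zero-range processes with a capacity}
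\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a full large deviation principle for the obstacle problem of the generalized Dean--Kawasaki equation, in a joint limit of small noise and short correlation length. We prove the same principle, with the same rate function, for the zero-range process with a hard capacity that this equation is meant to describe. The rate function is not the one given by the controlled obstacle problem. The Skorokhod condition can be violated at finite cost: mass may be removed where the density $u$ lies strictly below the obstacle $\psi$, at the price $\log\Phi(\psi)-\log\Phi(u)$ per unit mass. The upper bound rests on time reversal, and the lower bound on barriers made of thin spikes that touch the obstacle. The results hold in every dimension, for a positive continuous obstacle, and for $\Phi(u)=u^m$ with any $m\ge1$, which includes square-root noise.
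\end{abstract}

\section{Introduction}

This paper concerns the rare events of a fluctuating density that may not exceed a prescribed capacity. Given a positive continuous obstacle $\psi=\psi(x,t)$, we consider on the torus $\T$ the problem
\begin{equation}\label{eq:DK}
\dd u=\Delta\Phi(u)\,\dd t-\sqrt{2\eps}\,\nabla\cdot\big(\Phi^{1/2}(u)\circ\dd\xi^K\big)-\nu,\qquad u\le\psi,\qquad\langle\psi-u,\nu\rangle=0 .
\end{equation}
Here $\xi^K$ is a cylindrical Wiener process projected on the frequencies $|k|\le K$, and $\nu$ is a nonnegative measure. The last relation is the Skorokhod condition. It says that mass is removed only where the obstacle is reached.

Without the obstacle, \eqref{eq:DK} is the generalized Dean--Kawasaki equation \cite{Dean,Kaw,FG24}. A main justification for this model is the theorem of Fehrman and Gess \cite{FG23}: when $K\to\infty$ and $\eps K^{d+2}\to0$, its large deviations are governed by the rate function of the zero-range process. Liu and Zhang \cite{LZ} proved that the obstacle problem \eqref{eq:DK} is well posed in a kinetic sense. They proposed it as a model for zero-range processes from which the mass in excess of a local capacity is removed. This leaves two questions. What are the large deviations of \eqref{eq:DK}, and are they those of the particle system?

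There is a standard candidate for the rate function. One replaces the noise by a control $g$,
\begin{equation}\label{eq:skel}
\partial_tu=\Delta\Phi(u)-\nabla\cdot\big(\Phi^{1/2}(u)g\big)-\nu,\qquad u\le\psi,
\end{equation}
keeps the Skorokhod condition, and minimizes $\frac14\|g\|_{L^2}^2$. This recipe is correct for reflected equations with non-conservative noise \cite{XZ,MSZ}. We show that it is wrong for \eqref{eq:DK}, and we find the correct rate function.

\subsection{Main results}

Our particle system lives on the discrete torus of mesh $1/N$. Each particle has mass $\eps$ and raises the density at its site by $\chi=\eps N^d$. Particles jump according to a zero-range dynamics, and one is removed whenever the density at a site reaches $\psi$. We denote by $u^\eps$ the density and by $\nu^\eps$ the removed mass, in either model.

\begin{theorem}
(Theorems \ref{thm:upper} and \ref{thm:lower}, Corollaries \ref{cor:lln} and \ref{cor:mass}) Let Assumption \ref{ass} hold. Let $(u^\eps,\nu^\eps)$ be either the solution of \eqref{eq:DK}, with $K\to\infty$ and $\eps K^{d+2}\to0$, or the zero-range process with capacity $\psi$, with $N\to\infty$ and $\eps N^{d+2}\to0$. Then $(u^\eps,\nu^\eps)$ satisfies the large deviation principle, for the $L^1$ topology on $u$ and the vague topology on $\nu$, with speed $\eps^{-1}$ and good rate function
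\begin{equation}\label{eq:rate}
I(u,\nu)=\frac14\inf\big\{\|g\|_{L^2}^2:\ \eqref{eq:skel}\text{ holds}\big\}+\int\log\frac{\Phi(\psi)}{\Phi(u)}\,\dd\nu .
\end{equation}
No Skorokhod condition is imposed in \eqref{eq:rate}. For irregular $u$ the last integral is given by Definition \ref{def:rate}. The only zero of $I$ is the solution of the deterministic obstacle problem. If $\psi\equiv p$ and the initial density is a constant $c\le p$, then for $0<b<c$
\begin{equation}\label{eq:mass}
\lim_{\eps\to0}\eps\log\PP\big(\text{a mass at least $b$ is removed before time }T\big)=-\int_{c-b}^c\log\frac{\Phi(p)}{\Phi(\xi)}\,\dd\xi .
\end{equation}
\end{theorem}

The limit \eqref{eq:mass} depends neither on $T$ nor on $d$. It is attained by the path $u=c-bt/T$. For $c<p$ this path loses mass without ever touching the obstacle, so the standard candidate gives it infinite cost.

\subsection{The price of violating the Skorokhod condition}

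\textbf{(I)}\quad We begin with a heuristic. Suppose that one site is full while its neighbours have density $u<\psi$. Particles enter it at a rate proportional to $\Phi(u)$ and leave it at a rate proportional to $\Phi(\psi)$. As for a queue, the probability of a run of $k$ overflows is about $(\Phi(u)/\Phi(\psi))^k$. Filling the site costs nothing at speed $\eps^{-1}$, and the site cannot be seen in $L^1$. Mass can therefore leak anywhere, at the price of the difference between the chemical potentials $\log\Phi(\psi)$ and $\log\Phi(u)$.

\textbf{(II)}\quad The last term in \eqref{eq:rate} pairs a rough function with a measure, which is the difficulty already met in \cite{LZ}. We define it by the chain rule for the entropy $H$, where $H'=\log\Phi$. After completing a square, \eqref{eq:rate} becomes
\begin{equation}\label{eq:reversed}
I(u,\nu)=\int\big(H(u_T)-H(u_0)\big)+\int\log\Phi(\psi)\,\dd\nu+\frac14\inf\|h\|_{L^2}^2,
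\end{equation}
where $h$ is a control for the \emph{backward} equation $\partial_tu=-\Delta\Phi(u)-\nabla\cdot(\Phi^{1/2}(u)h)-\nu$. Now $\nu$ is tested only against a continuous function. A single family of exponential martingales gives the upper bound in this form.

\textbf{(III)}\quad For the lower bound we must imitate an arbitrary path of finite cost by paths that do satisfy the Skorokhod condition. We reduce to smooth paths and gather the removal into short time windows. In each window we run backward in time a diffusion fed by a reservoir of density $\psi$, on a fine periodic pattern. This costs exactly the price in (I). The resulting path solves the equation up to an error that is small in $L^1$, and an $L^1$ comparison shows that both models follow it after a change of measure.

\subsection{Comments on the results and main contributions}

\begin{itemize}
\item The work \cite{LZ} establishes existence, uniqueness and $L^1$-stability for \eqref{eq:DK}. We derive the link with the particle system that motivates it, both for the hydrodynamic limit and for large deviations. The large deviation bounds use only the definition of a kinetic solution.

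\item In \cite{FG23} the large deviation principle follows from the continuity of the solution of the controlled equation under weak convergence of $g$. That route is closed here, since controls that concentrate on thin spikes can vanish weakly and still remove mass. We use neither this continuity nor uniqueness for \eqref{eq:skel}.

\item Our scaling is that of \cite{FG23}, and we do not claim that it is optimal. We treat neither lower obstacles, nor fast diffusion, nor the additional drift allowed in \cite{LZ}.
\end{itemize}

\subsection{Overview of the literature}

Large deviations from the hydrodynamic limit go back to \cite{KOV}, and to \cite{BKL} for the zero-range process. They are the basis of macroscopic fluctuation theory \cite{BDGJL}, in which time reversal is a central tool. For conservative SPDEs without obstacle see \cite{Mar,DFG,FG23}, and \cite{Ji} for singular interactions. The zero-range process with small particles that we use, without capacity, is due to Gess and Heydecker \cite{GH1}. They worked under a scaling hypothesis similar to ours and later removed it \cite{GH2}.

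Reflected SPDEs were introduced in \cite{HP,NP}. Their large deviations are studied in \cite{XZ,MSZ}, and in \cite{LZ2} for first-order conservation laws. We know of no earlier large deviation principle for an obstacle problem with Dean--Kawasaki noise, or for the particle system considered here.

The new term in \eqref{eq:rate} has several relatives. The Jensen--Varadhan functional \cite{Var,Mar} charges a weak solution of a conservation law for violating the entropy condition, much as $I$ charges a path for violating the Skorokhod condition. The appearance of a bulk term from many small sinks recalls the ``strange term'' of Cioranescu and Murat \cite{CM}. Pathological large deviations in another model have been found by Heydecker \cite{Hey}. The test functions in our $L^1$ comparison are those of Otto \cite{Otto}.

\subsection{Organization of the paper}

Section \ref{sec:pre} defines the two models and the rate function. Section \ref{sec:upper} proves the upper bound. Section \ref{sec:lower} proves the lower bound and the corollaries. Appendix \ref{sec:aux} contains two deterministic lemmas.

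\section{Preliminaries}\label{sec:pre}

The torus $\T$ has volume one, and $Q_T:=\T\times[0,T)$. We write $\int$ and $\iint$ for Lebesgue integrals over $\T$ and $Q_T$, and $\|\cdot\|$ for the norm of $L^2(Q_T)$. We put $u_t:=u(\cdot,t)$. Functions in $C_c^\infty(Q_T)$ need not vanish at $t=0$. A function on $\overline Q_T$ is \emph{piecewise smooth} if $[0,T]$ splits into finitely many intervals $\mathcal I$ such that it extends smoothly to each $\T\times\overline{\mathcal I}$. Piecewise continuity is defined in the same way.

\subsection{The assumption on the coefficients and the obstacle}

\begin{assumption}\label{ass}
The data satisfy the following conditions.
\begin{description}
\item[(i)] $\Phi\in C([0,\infty))\cap C^\infty((0,\infty))$, $\Phi(0)=0$, and $C^{-1}\xi^{m-1}\le\Phi'(\xi)\le C\xi^{m-1}$ for some $m\ge1$, some $C\ge1$ and all $\xi>0$.
\item[(ii)] $\psi$ is continuous and strictly positive on $\overline Q_T$.
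\item[(iii)] $u_0$ is deterministic and measurable, and $0\le u_0\le\psi(\cdot,0)$.
\end{description}
\end{assumption}

We set $M:=\max\psi$, $\sigma:=\Phi^{1/2}$ and $H(\xi):=\int_0^\xi\log\Phi$. Note that $\Phi$ is Lipschitz on bounded sets, that $\sigma(\xi)\le C\xi\sigma'(\xi)$, and that $|\sigma(a)-\sigma(b)|^2\le|\Phi(a)-\Phi(b)|$.

The state space $\X$ consists of the pairs $(u,\nu)$ in which $u:Q_T\to[0,M]$ is measurable and $\nu$ is a nonnegative measure on $Q_T$ of mass at most $M$. With the $L^1(Q_T)$ topology on $u$ and the vague topology on $\nu$, it is a Polish space.

\subsection{The two models}

\textbf{The model (DK).} Let $(e_k)$ be the real Fourier basis and let $(B^k)$ be independent $d$-dimensional Brownian motions. Put $\xi^K:=\sum_{|k|\le K}e_kB^k$, and let $P_K$ be the projection on these modes. The sums $F_1:=\sum_{|k|\le K}e_k^2$ and $F_3:=\sum_{|k|\le K}|\nabla e_k|^2$ are constants, bounded by $CK^{d+2}$. For a function $\Psi(x,\xi,t)$ we write $\nabla[\Psi]$ for the gradient of the composition $x\mapsto\Psi(x,u(x,t),t)$. In integrals with respect to $\dd x\,\dd t$, the variable $\xi$ is evaluated at $u(x,t)$. The following is \cite[Definition 2.3]{LZ} in our setting.

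\begin{defn}\label{def:kin}
A stochastic kinetic solution of \eqref{eq:DK} is a predictable pair $(u,\nu)$, with $0\le u\le\psi$ and $\nu\ge0$, that has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $\int u_t+\nu(\T\times[0,t])=\int u_0$ for almost every $t$, and $\frac1\tau\int_0^\tau\!\int|u-u_0|\to0$ as $\tau\to0$.
\item[(ii)] $u\vee c\in L^2(\Omega\times[0,T];H^1(\T))$ for every $c>0$.
\item[(iii)] There is a predictable, locally finite measure $q\ge\delta_0(\xi-u)\Phi'(\xi)|\nabla u|^2$ on $\T\times(0,\infty)\times[0,T]$, with $\E q(\T\times[n,n+1]\times[0,T))\to0$ as $n\to\infty$, such that for $\Psi\in C^1_c(\T\times(0,\infty)\times[0,T))$ and $S:=\int_0^\xi\Psi$, almost surely,
\begin{align*}
-\iint\partial_tS-\int S(x,u_0,0)={}&-\iint\big(\Phi'+\eps F_1(\sigma')^2\big)(u)\,\nabla u\cdot\nabla_x\Psi-\int\partial_\xi\Psi\,\dd q\\
&+\eps F_3\iint\Phi(u)\partial_\xi\Psi-\int\Psi(x,\psi,t)\,\dd\nu\\
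&+\sqrt{2\eps}\int_0^T\!\!\int\sigma(u)\nabla[\Psi]\cdot\dd\xi^K .
\end{align*}
\end{itemize}
\end{defn}

Under Assumption \ref{ass} there is exactly one such solution, for every $\eps\ge0$ and every $K$ \cite[Theorems 3.8 and 4.14]{LZ}. We take $K=K(\eps)\to\infty$ with $\eps K^{d+2}\to0$.

\textbf{The model (ZR).} Let $N=N(\eps)\to\infty$ and $\chi:=\eps N^d$, and assume that $\chi N^2\to0$. A configuration assigns a density $\eta_x\in\chi\mathbb N_0$ to each $x\in(N^{-1}\mathbb Z/\mathbb Z)^d$. For each ordered pair $x\sim y$ of neighbours, a particle jumps from $x$ to $y$ at rate $N^2\chi^{-1}\Phi(\eta_x)$. This lowers $\eta_x$ and raises $\eta_y$ by $\chi$. As soon as $\eta_x\ge\psi(x,t)$, whether through a jump or through the motion of $\psi$, one particle is removed from $x$.

Let $u^\eps$ be the extension of $\eta$ that is constant on lattice cubes. Let $\nu^\eps$ put mass $\eps$ at the place and time of each removal. We start from deterministic configurations with $\eta_x<\psi(x,0)$ and $u^\eps(\cdot,0)\to u_0$ in $L^1(\T)$.

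In both models $X^\eps:=(u^\eps,\nu^\eps)$ takes values in $\X$, and $u^\eps\le\psi+o(1)$ uniformly.

\subsection{The rate function}

We call $(u,\nu,g)$ \emph{admissible} if $(u,\nu)\in\X$, $u\le\psi$, $\sigma(u)\in L^2(0,T;H^1(\T))$, $g\in L^2(Q_T;\mathbb R^d)$, and
\begin{equation}\label{eq:weak}
\int\phi\,\dd\nu=\int u_0\phi_0+\iint\big(u\partial_t\phi+\Phi(u)\Delta\phi+\sigma(u)g\cdot\nabla\phi\big)\qquad\text{for all }\phi\in C_c^\infty(Q_T).
\end{equation}
Then $t\mapsto\int u_t\varphi$ has bounded variation for smooth $\varphi$. Hence $u_t$ has a weak limit $u_T\le\psi(\cdot,T)$ as $t\uparrow T$.

\begin{defn}\label{def:rate}
For an admissible triple, let
\[
\A(u,\nu):=\int\big(H(u_T)-H(u_0)\big)+\int\log\Phi(\psi)\,\dd\nu+\iint\big(4|\nabla\sigma(u)|^2-2g\cdot\nabla\sigma(u)\big).
\]
Let $I(u,\nu):=\frac14\inf\|g\|^2+\A(u,\nu)$, the infimum being over all $g$ for which $(u,\nu,g)$ is admissible. If there is no such $g$, let $I(u,\nu):=\infty$.
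\end{defn}

The number $\A$ does not depend on $g$. Indeed, if $g$ and $g'$ are admissible, then $\sigma(u)(g-g')$ is divergence free. Testing it against $\log(\Phi(u)+\delta)$ and letting $\delta\to0$ gives $\iint(g-g')\cdot\nabla\sigma(u)=0$.

The substitution $h=g-4\nabla\sigma(u)$ gives \eqref{eq:reversed}. Lemma \ref{lem:smooth} shows that $\A\ge0$. It also shows that $\A=\int\log(\Phi(\psi)/\Phi(u))\,\dd\nu$ whenever $u$ is continuous and positive on $\overline Q_T$ with $u(\cdot,0)=u_0$.

\section{The large deviation upper bound}\label{sec:upper}

For $(u,\nu)\in\X$, $\phi\in C_c^\infty(Q_T)$ and $r>0$, define
\begin{align*}
Y^\phi_t&:=\int\big(H(u_t)+u_t\phi_t-H(u_0)-u_0\phi_0\big)-\int_0^t\!\!\int u\partial_s\phi+\int_{\T\times[0,t]}\big(\log\Phi(\psi)+\phi\big)\dd\nu,\\
Z^\phi_t&:=Y^\phi_t-\int_0^t\!\!\int\Phi(u)\big(|\nabla\phi|^2-\Delta\phi\big),\qquad
D_r(u):=\sup_{z\in\mathbb R^d}\frac{\|\sigma(u(\cdot+z,\cdot))-\sigma(u)\|^2}{(|z|+r)^2}.
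\end{align*}
Note that $Z^0_t$ is bounded, uniformly in $t$ and on $\X$. We shall use the inequality
\begin{equation}\label{eq:exp}
\PP\Big(\sup_t\big(\M_t-\tfrac\kappa2\langle\M\rangle_t\big)>a\Big)\le e^{-\kappa a},\qquad\kappa,a>0,
\end{equation}
valid for continuous local martingales $\M$ that start from $0$.

\begin{lem}\label{lem:entropy}
Let $S(x,\xi,t)$ be continuous and piecewise smooth. Suppose that $\Psi:=\partial_\xi S$ is nondecreasing in $\xi$ and equals a constant for all small $\xi$. Then in the model (DK), almost surely and for almost every $t$,
\begin{multline*}
\int S(x,u_t,t)-\int S(x,u_0,0)+\int_{\T\times[0,t]}\Psi(x,\psi,s)\,\dd\nu\\
\le\int_0^t\!\!\int\big(\partial_sS-\nabla\Phi(u)\cdot\nabla[\Psi]\big)+\M_t+C_S\,\eps K^{d+2}.
\end{multline*}
Here $C_S$ is deterministic, $\M_t:=\sqrt{2\eps}\int_0^t\!\int\sigma(u)\nabla[\Psi]\cdot\dd\xi^K$, and $\dd\langle\M\rangle\le2\eps\int\Phi(u)|\nabla[\Psi]|^2\dd t$.
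\end{lem}

\begin{proof}
Equality holds, without error term, if $S$ does not depend on $\xi$, and also if $S=\xi$, by Definition \ref{def:kin} (i). We may thus assume that $S=0$ for small $\xi$. Since $u\le\psi\le M$, we may also modify $\Psi$ for $\xi>M+1$ so that it is bounded and still nondecreasing.

Use Definition \ref{def:kin} (iii) for $\Psi$, multiplied by a cutoff in $\xi$ over $[n,n+1]$ and by an approximation of $\one_{[0,t]}$. The first cutoff is removed by the decay of $q$. As $\partial_\xi\Psi\ge0$, the lower bound on $q$ combines the two dissipative terms into $-\nabla\Phi(u)\cdot\nabla[\Psi]$. The term with $F_3$ is at most $C_S\eps F_3$. The term with $F_1$ is at most $C_S\eps F_1$, because
\[
\int\sigma'(u)^2\nabla u\cdot\nabla_x\Psi=-\int\!\!\int_0^{u}\sigma'(\xi)^2\Delta_x\Psi\,\dd\xi
\]
and $\Psi$ vanishes near $\xi=0$. The bound on the bracket is Bessel's inequality.
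\end{proof}

\begin{prop}\label{prop:exp}
In both models there is $C>0$ such that, for all $\phi\in C_c^\infty(Q_T)$ and $a,r,R>0$,
\begin{align}
\limsup_{\eps\to0}\eps\log\PP\Big(\esssup_{t<T}Z^\phi_t(X^\eps)>a\Big)&\le-a,\label{eq:H1}\\
\limsup_{\eps\to0}\eps\log\PP\big(D_r(u^\eps)>R\big)&\le C-R/C.\label{eq:H2}
\end{align}
\end{prop}

\begin{proof}[Proof for (DK)]
For $L\ge1$ choose a smooth $\Gamma$ with $0\le\Gamma'\le1$, $\Gamma(z)=z$ for $z\ge1-L$, and $\Gamma(z)=-L$ for $z\le-1-L$. We write $o_L$ for terms with a deterministic bound that vanishes as $\eps\to0$ and then $L\to\infty$.

Take $\Psi=\Gamma(\log\Phi(\xi)+\phi)$ and $S=\int_0^\xi\Psi$. On $[0,M]$ we have $S=H(\xi)+\xi\phi+o_L$ and $\partial_tS=\xi\partial_t\phi+o_L$. Put $V:=\nabla\log\Phi(u)+\nabla\ph i$\footnote{That is, $V=\nabla(\log\Phi(u)+\phi)$.}, and abbreviate $\Gamma'(\log\Phi(u)+\phi)$ to $\Gamma'$. Then $\nabla[\Psi]=\Gamma'V$, and Lemma \ref{lem:entropy} gives
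\begin{equation}\label{eq:Y}
Y^\phi_t\le-\int_0^t\!\!\int\Gamma'\,\nabla\Phi(u)\cdot V+\M_t+o_L,\qquad\dd\langle\M\rangle\le2\eps\int\Gamma'\Phi(u)|V|^2\,\dd t .
\end{equation}
The function $G(z):=\int_{-\infty}^z\Gamma'(s)e^s\dd s$ satisfies $|G(z)-e^z|\le e^{1-L}$. Moreover $\Gamma'\Phi(u)V=e^{-\phi}\nabla G(\log\Phi(u)+\phi)$. An integration by parts yields
\begin{equation}\label{eq:ibp}
\int\Gamma'\Phi(u)V\cdot\nabla\phi=\int\Phi(u)\big(|\nabla\phi|^2-\Delta\phi\big)+o_L .
\end{equation}
Since $\nabla\Phi(u)=\Phi(u)(V-\nabla\phi)$, we obtain
\[
Z^\phi_t+\int_0^t\!\!\int\Gamma'\Phi(u)|V|^2\le\M_t+o_L .
\]
Now \eqref{eq:H1} follows from \eqref{eq:exp} with $\kappa=1/\eps$.

For \eqref{eq:H2} take $\phi=0$ and $\kappa=1/(2\eps)$. Outside an event of probability $e^{-a/(2\eps)}$, the function $\sigma_L:=\sigma(u)\vee e^{(1-L)/2}$ satisfies
\[
4\|\nabla\sigma_L\|^2\le\iint\Gamma'\Phi(u)|V|^2\le2a+C .
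\]
If $L$ is so large that $2\sqrt Te^{(1-L)/2}\le r$, then $D_r(u)\le1+\|\nabla\sigma_L\|^2$.
\end{proof}

\begin{proof}[Proof for (ZR)]
Let
\[
F(\eta,t):=\eps\sum_x\sum_{j=1}^{\eta_x/\chi}\big(\log\Phi(j\chi)+\phi(x,t)\big).
\]
Then $F=\int(H(u^\eps)+u^\eps\phi)+o(1)$ uniformly. A removal at $(x,t)$ lowers $F$ by at least $\eps(\log\Phi(\psi)+\phi)(x,t)$. A jump from $x$ to $y$, before any removal that it causes, raises $F$ by $\eps\zeta_{xy}$, where
\[
\zeta_{xy}:=\log\frac{\Phi(\eta_y+\chi)}{\Phi(\eta_x)}+\phi(y,t)-\phi(x,t).
\]
Hence $Y^\phi_t\le\eps\Sigma_t+o(1)$, where $\Sigma_t$ is the sum of the $\zeta_{xy}$ over the jumps up to time $t$.

For $\lambda>0$ the process $\exp(\lambda\Sigma_t-\eps^{-1}\int_0^t\Lambda_\lambda)$ is a positive martingale, where
\[
\Lambda_\lambda:=N^{2-d}\sum_{x\sim y,\ \eta_x>0}\Phi(\eta_x)\big(e^{\lambda\zeta_{xy}}-1\big).
\]
As $\Phi$ is Lipschitz on $[0,M+1]$,
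\[
\Lambda_1\le N^{2-d}\sum_{x\sim y}\Phi(\eta_y)\big(e^{\phi(y,t)-\phi(x,t)}-1\big)+C\chi N^2=\int\Phi(u^\eps)\big(|\nabla\phi|^2-\Delta\phi\big)+o(1).
\]
Doob's inequality gives \eqref{eq:H1}. For $\phi=0$,
\[
\Lambda_{1/2}=N^{2-d}\sum_{x\sim y}\big(\sigma(\eta_x)\sigma(\eta_y+\chi)-\Phi(\eta_x)\big)\le C\chi N^2-\frac{N^{2-d}}4\sum_{x\sim y}|\sigma(\eta_x)-\sigma(\eta_y)|^2 .
\]
Here we used $ab=\frac12(a^2+b^2-(a-b)^2)$ and $|\sigma(\xi+\chi)-\sigma(\xi)|^2\le C\chi$. The time integral of $N^{2-d}\sum_{x\sim y}|\sigma(\eta_x)-\sigma(\eta_y)|^2$ controls $D_r(u^\eps)$, up to a dimensional constant, when $r\ge1/N$. Since $\eps\Sigma_t$ is bounded below, Doob's inequality gives \eqref{eq:H2}.
\end{proof}

\begin{lem}\label{lem:compact}
Let $(u_i,\nu_i)\in\X$ satisfy $u_i\le\psi+o(1)$. Suppose that $\limsup_iD_r(u_i)\le R$ for every $r>0$, and that $\limsup_i\esssup_tZ^\phi_t(u_i,\nu_i)\le a$ for every $\phi\in C_c^\infty(Q_T)$. Then a subsequence converges in $\X$ to a limit with $I\le a$.
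\end{lem}

\begin{proof}
Fix $\varphi\in C^\infty(\T)$ and put $y_i(t):=\int u_i(t)\varphi+\int_{\T\times[0,t]}\varphi\,\dd\nu_i$. Let $\tau<s<T-2\tau$. Choose a smooth $\vartheta$ with values in $[0,1]$, supported in $[s-\tau,s+2\tau]$ and equal to $1$ on $[s,s+\tau]$. For $\phi=\pm\tau^{-1/2}\vartheta\varphi$ and $t\in[s,s+\tau]$ we have
\[
Z^\phi_t=\pm\tau^{-1/2}(y_i(t)-c_i)+O_\varphi(1),
\]
with $c_i$ independent of $t$ and of the sign. So the essential oscillation of $y_i$ on $[s,s+\tau]$ is at most $C_\varphi\sqrt\tau$ for large $i$. Thus $(y_i)$ is precompact in $L^1(0,T)$. By Helly's theorem, so is the sequence $t\mapsto\int u_i(t)\varphi$.

It follows that every spatial mollification of $(u_i)$ is precompact in $L^1(Q_T)$. The bound on $D_r$ and the uniform continuity of $\sigma^{-1}$ on $[0,\sigma(M)]$ then show that $(u_i)$ is precompact. Let $(u,\nu)$ be a limit point of $(u_i,\nu_i)$. Then $u\le\psi$ and $\sigma(u)\in L^2(0,T;H^1)$. Moreover $Z^\phi_t(u,\nu)\le a$ for every $\phi$ and almost every $t$.

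For $t$ beyond the support of $\phi$ we have $Z^\phi_t=Z^0_t+\mathcal L(\phi)-\|\sigma(u)\nabla\phi\|^2$, where
\[
\mathcal L(\phi):=\int\phi\,\dd\nu-\int u_0\phi_0+\iint\big(\Phi(u)\Delta\phi-u\partial_t\phi\big).
\]
Let $z$ be the essential lower limit of $Z^0_t$ as $t\uparrow T$. Then $\mathcal L(\phi)\le a-z+\|\sigma(u)\nabla\phi\|^2$ for all $\phi$. By scaling and the Riesz theorem there is $h$ with $\mathcal L(\phi)=\iint\sigma(u)h\cdot\nabla\phi$ and $\frac14\|h\|^2\le a-z$. So $g=h+4\nabla\sigma(u)$ is admissible. By convexity of $H$,
\[
z\ge\int\big(H(u_T)-H(u_0)\big)+\int\log\Phi(\psi)\,\dd\nu .
\]
Now \eqref{eq:reversed} gives $I(u,\nu)\le a$.
\end{proof}

\begin{thm}\label{thm:upper}
Consider either model. Let $\eps_i\to0$, and let $A_i$ be events with $\liminf_i\eps_i\log\PP(A_i)\ge-a$. Then, along a subsequence, there are $\omega_i\in A_i$ such that $X^{\eps_i}(\omega_i)$ converges to a point with $I\le a$. In particular, for every closed $\mathcal C\subset\X$,
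\[
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in\mathcal C)\le-\inf_{\mathcal C}I .
\]
\end{thm}

\begin{proof}
Let $(\phi_l)$ be dense in $C_c^\infty(Q_T)$ for the $C^2$ norm, and let $R:=C(C+a+1)$ with $C$ from \eqref{eq:H2}. Fix $j$. Consider the event that $D_{1/j}>R$, or that $\esssup_tZ^{\phi_l}_t>a+1/j$ for some $l\le j$. By Proposition \ref{prop:exp} its probability is less than $\PP(A_i)$ for large $i$. Choose $\omega_i\in A_i$ outside this event, with $j=j(i)\to\infty$.

The map $\phi\mapsto Z^\phi_t$ is continuous for the $C^2$ norm, uniformly in $t$ and on $\X$. Hence Lemma \ref{lem:compact} applies to $X^{\eps_i}(\omega_i)$. For the last assertion take $A_i=\{X^{\eps_i}\in\mathcal C\}$ along a sequence that attains the upper limit.
\end{proof}

\section{The large deviation lower bound}\label{sec:lower}

For a given control $g$, put $\R[w]:=\partial_tw-\Delta\Phi(w)+\nabla\cdot(\sigma(w)g)$.

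\begin{defn}
Let $\gamma>0$. A \emph{$\gamma$-barrier} is a triple $(w^-,w^+,g)$ of piecewise smooth functions, with $w^\pm$ continuous, such that
\[
0<w^-\le\psi,\qquad w^-\le w^+\le w^-+\gamma,\qquad\int|w^\pm_0-u_0|\le\gamma,
\]
and such that, for some piecewise continuous $f\ge0$ with $\iint f\le\gamma$,
\[
\R[w^-]\le f\quad\text{on }Q_T,\qquad\R[w^+]\ge-f\quad\text{on }\{w^+<\psi\}.
\]
Its flux is $\sigma(w^-)g-\nabla\Phi(w^-)$.
\end{defn}

Thus $w^-$ is an approximate subsolution and $w^+$ an approximate supersolution of the controlled obstacle problem \emph{with} the Skorokhod condition. The next proposition is the main step. It converts the term $\A$ into the cost of a control.

\begin{prop}\label{prop:recovery}
Let $(u,\nu,g)$ be admissible and $J:=\sigma(u)g-\nabla\Phi(u)$. For every $\gamma>0$ there is a $\gamma$-barrier $(w^-,w^+,\tilde g)$, with flux $\tilde J$, such that
\[
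\iint\big(|w^--u|+|\tilde J-J|\big)\le\gamma,\qquad\tfrac14\|\tilde g\|^2\le\tfrac14\|g\|^2+\A(u,\nu)+\gamma .
\]
\end{prop}

\begin{proof}
It suffices to prove this with $\gamma$ replaced by a fixed multiple of $\gamma$. We construct $w^-$ and $\tilde J$, and define $\tilde g:=(\tilde J+\nabla\Phi(w^-))/\sigma(w^-)$. Then $\R[w^-]=\partial_tw^-+\nabla\cdot\tilde J$. We shall take $w^+=w^-+\rho$ for a small constant $\rho$. For a density $w$ and a flux $J'$, we call the integral of $|J'+\nabla\Phi(w)|^2/(4\Phi(w))$ their \emph{cost}.

\emph{Step 1: removal at finitely many times.} Lemma \ref{lem:smooth} gives smooth $w,J_w,n,f_w$ with $0<w<\psi$, $n\ge0$ and $\partial_tw+\nabla\cdot J_w=f_w-n$. The $L^1$ norms of $w-u$, $J_w-J$, $f_w$ and $w_0-u_0$ are less than $\gamma$. The cost of $(w,J_w)$, added to $\iint n\log(\Phi(\psi)/\Phi(w))$, is less than $\frac14\|g\|^2+\A+\gamma$.

Let $t_j:=jT/\ell$, and put $\bar w_t:=w_t-\int_t^{t_{j+1}}n\,\dd s$ on $[t_j,t_{j+1})$. Between the times $t_j$ we have $\partial_t\bar w+\nabla\cdot J_w=f_w$. At time $t_j$ the function $\bar w$ jumps down from $c_j:=w_{t_j}$ to $c_j':=\bar w_{t_j}$. Define
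\[
\kappa_j(x):=\int_{c_j'(x)}^{c_j(x)}\log\frac{\Phi(\psi(x,t_j))}{\Phi(\xi)}\,\dd\xi .
\]
As $\ell\to\infty$, $\bar w$ and $\nabla\bar w$ converge uniformly to $w$ and $\nabla w$, and $\sum_j\int\kappa_j\to\iint n\log(\Phi(\psi)/\Phi(w))$. Fix $\ell$ so large that $\inf\bar w>0$, that $\iint|\bar w-u|<\gamma$, and that the cost of $(\bar w,J_w)$ added to $\sum_j\int\kappa_j$ is less than $\frac14\|g\|^2+\A+\gamma$. It remains to realize each jump.

\emph{Step 2: choice of profiles.} Fix $j$. For each $x_0\in\T$, Lemma \ref{lem:cell} gives a profile $(W,\J,\mu,F)$ for the parameters $c=c_j(x_0)$, $c'=c_j'(x_0)$ and $p=\psi(x_0,t_j)$, with tolerance $\gamma/\ell$. Its cost depends continuously on a constant added to $W$.

By compactness we find $\rho_0>0$ and finitely many disjoint open sets $U_l$, each inside a small ball and together of full measure, with profiles $(W_l,\J_l,\mu_l,F_l)$ and levels $p_l$, such that the following holds. If $x\in U_l$ and $|v-\psi(x,t_j)|\le\rho_0$, then $W_l+v-p_l$ is bounded below by a fixed positive constant. Its initial and final values are within $\gamma/\ell$ of $c_j(x)$ and $c_j'(x)$. Its cost, with the flux $\J_l$, is less than $\kappa_j(x)+\gamma/\ell$.

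Extending the profiles by constants, we may assume that they all have the same duration $S$. Below, $C_*$ denotes constants that depend only on the choices made so far, for all $j$.

Next choose cutoffs $\zeta_l\in C_c^\infty(U_l;[0,1])$ and a continuous $\omega:\T\to[0,1]$ that equals $1$ wherever no $\zeta_l$ equals $1$. We can make $\int\omega$ as small as we like. Choose it, and choose $\rho\in(0,\rho_0\wedge\gamma)$, so that $C_*(\int\omega+\rho)\le\gamma/\ell$. Finally choose a smooth $\tilde\psi$ with $\psi(\cdot,t_j)-\rho<\tilde\psi<\psi(\cdot,t_j)$.

\emph{Step 3: the windows.} Let $a>0$ be small. For $t=t_j+a+a^2s$ with $s\in[0,S]$, set
\[
w^-:=\Big(1-\sum_l\zeta_l\Big)c_j+\sum_l\zeta_l\Big(W_l\big(s,\tfrac{x_1}a\big)+\tilde\psi-p_l\Big),\qquad\tilde J:=\frac1a\sum_l\zeta_l\,\J_l\big(s,\tfrac{x_1}a\big)\mathbf e_1 ,
\]
where $\mathbf e_1$ is the first coordinate vector. On the intervals of length $a$ just before and just after this window, put $\tilde J=0$ and interpolate $w^-$ linearly in time, from $c_j$ and to $\bar w$ respectively. At all other times put $(w^-,\tilde J)=(\bar w,J_w)$. For small $a$ we have $0<w^-<\psi$ everywhere, because $W_l\le p_l$ and $\psi$ is continuous.

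In the window,
\[
\R[w^-]=a^{-2}\sum_l\zeta_l(F_l-\mu_l)+O(a^{-1}).
\]
Where $\zeta_l=1$ and $\mu_l>0$ we have $w^-=\tilde\psi$, so that $w^+>\psi$ for small $a$. Moreover
\[
|\R[w^+]-\R[w^-]|\le C_*\rho\big(|\Delta w^-|+|\nabla w^-|^2+|\tilde g|^2+|\nabla\cdot\tilde g|\big)\le C_*\rho\,a^{-2}+O(a^{-1}).
\]
Hence both inequalities in the definition of a barrier hold in the window with
\[
f=a^{-2}\Big(\sum_l\zeta_l|F_l|+C_*\omega+C_*\rho\Big)+O(a^{-1}).
\]
The window has length $a^2S$. Averaging over the fast periodic variable, we find that as $a\to0$ the integral of $f$ over it is at most $2\gamma/\ell+o(1)$. In the same way the cost of the window is at most $\int\kappa_j+2\gamma/\ell+o(1)$. The $L^1$ norm of $\tilde J$ over the window is $O(a)$.

On the two interpolation intervals the cost is $O(a)$, and we take $f=|\partial_tw^-|+O(1)$. Its integral over them is at most $C\gamma/\ell+o(1)$, by the choice of the end values and of $\omega$. At all other times we take $f=|f_w|+C_*\rho$. Summing over $j$ and taking $a$ small completes the proof.
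\end{proof}

We write $\mathrm{Ent}(\QQ|\PP)$ for the relative entropy.

\begin{prop}\label{prop:tilt}
Let $(w^-,w^+,g)$ be a $\gamma$-barrier. In both models there are probability measures $\QQ_\eps$ with $\limsup_\eps\eps\,\mathrm{Ent}(\QQ_\eps|\PP)\le\frac14\|g\|^2$ and with the following properties.
\begin{itemize}
\item[(i)] $\QQ_\eps\big(\esssup_t\int|u^\eps_t-w^-_t|\le6\gamma\big)\to1$.
\item[(ii)] For every $\phi\in C_c^\infty(Q_T)$, in $\QQ_\eps$-probability,
\[
\int\phi\,\dd\nu^\eps-\int u_0\phi_0-\iint\big(u^\eps\partial_t\phi+\Phi(u^\eps)\Delta\phi+\hat\sigma(u^\eps)g\cdot\nabla\phi\big)\longrightarrow0 .
\]
Here $\hat\sigma$ is a function with $|\hat\sigma(\xi)-\sigma(w^-)|\le2|\sigma(\xi)-\sigma(w^-)|$ for all $\xi$.
\end{itemize}
\end{prop}

\begin{proof}
We use the same test functions in both models. Let $w$ be $w^+$ or $w^-$, and let $0<\delta<\frac12\min\Phi(w^-)$. Choose a smooth $\theta$ with $0\le\theta'\le2/\delta$ as follows. If $w=w^+$, it rises from $0$ to $1$ over $[0,\delta]$. If $w=w^-$, it rises from $-1$ to $0$ over $[-\delta,0]$. Put
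\[
\Psi:=\theta\big(\Phi(\xi)-\Phi(w)\big),\qquad S:=\int_w^\xi\Psi .
\]
With constants that depend on the barrier,
\begin{equation}\label{eq:S}
S=(\pm(\xi-w))^++O(\delta),\qquad\partial_tS=-\Psi\,\partial_tw+O(\delta).
\end{equation}
For the second relation, note that $\Phi'(w)=\Phi'(\xi)(1+O(\delta))$ on the support of $\partial_\xi\Psi$. We also have
\begin{equation}\label{eq:sign}
-\Psi\,\R[w]\le f\quad\text{for }\xi\le\psi,\qquad\Psi\ge0\quad\text{for }\xi\ge\psi .
\end{equation}
Indeed, if $w=w^+$ and $\xi\le\psi$, then $\Psi=0$ wherever $w^+\ge\psi$. If $w=w^-$, then $\Psi=0$ for $\xi\ge\psi$.

We shall show that, with $\QQ_\eps$-probability tending to one,
\begin{equation}\label{eq:goal}
\esssup_t\int S(x,u^\eps_t,t)\le2\gamma+O(\delta)+o(1).
\end{equation}
By \eqref{eq:S} and $w^+\le w^-+\gamma$, this gives (i) once $\delta$ is small.

\emph{The model (DK).} By Girsanov's theorem there is $\QQ_\eps$ under which $\sqrt{2\eps}\,\dd\xi^K=\sqrt{2\eps}\,\dd\tilde\xi^K+P_Kg\,\dd t$, where $\tilde\xi^K$ has the law of the original noise. Its entropy is $\|P_Kg\|^2/(4\eps)$. We take $\hat\sigma=\sigma$.

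Let $D:=\Phi(u)-\Phi(w)$, so that $\nabla[\Psi]=\theta'(D)\nabla D$. Apply Lemma \ref{lem:entropy}, substitute $\partial_tw=\R[w]+\Delta\Phi(w)-\nabla\cdot(\sigma(w)g)$ in \eqref{eq:S}, and use \eqref{eq:sign}. This gives
\[
\int S(x,u_t,t)\le2\gamma+O(\delta)+o(1)+\int_0^t\!\!\int\theta'(D)\Big(-|\nabla D|^2+\big(\sigma(u)P_Kg-\sigma(w)g\big)\cdot\nabla D\Big)+\tilde\M_t ,
\]
where $\tilde\M$ is a $\QQ_\eps$-local martingale with $\dd\langle\tilde\M\rangle\le C\eps\delta^{-1}\int\theta'(D)|\nabla D|^2\dd t$. Where $\theta'(D)\neq0$ we have $|\sigma(u)-\sigma(w)|\le C\delta$. By Young's inequality the double integral is at most
\[
-\frac12\int_0^t\!\!\int\theta'(D)|\nabla D|^2+C\delta\|g\|^2+C\delta^{-1}\|P_Kg-g\|^2 .
\]
The first term absorbs $\tilde\M$, by \eqref{eq:exp} with $\kappa=\eps^{-1/2}$ and $a=\eps^{1/4}$. This proves \eqref{eq:goal}.

For (ii), fix $\lambda\in(0,1)$. Use \eqref{eq:Y} with $\phi/\lambda$ in place of $\phi$ and with $t$ beyond the support of $\phi$, and multiply by $\lambda$. The left side becomes $\int\phi\,\dd\nu-\int u_0\phi_0-\iint u\partial_t\phi+O(\lambda)$. Up to $o_L$ and a local martingale, the right side becomes
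\[
\int_0^t\!\!\int\Gamma'\Big(-4\lambda|\nabla\sigma(u)|^2-\nabla\Phi(u)\cdot\nabla\phi+\big(2\lambda\nabla\sigma(u)+\sigma(u)\nabla\phi\big)\cdot P_Kg\Big).
\]
We have $\Gamma'\sigma(u)=\sigma(u)+o_L$. With \eqref{eq:ibp} this gives $-\int\Gamma'\nabla\Phi(u)\cdot\nabla\phi=\int\Phi(u)\Delta\phi+o_L$. So the last display is at most
\[
-2\lambda\int_0^t\!\!\int\Gamma'|\nabla\sigma(u)|^2+\frac\lambda2\|g\|^2+\iint\big(\Phi(u)\Delta\phi+\sigma(u)g\cdot\nabla\phi\big)+o_L .
\]
The martingale has bracket at most $C\eps(1+\int_0^t\!\int\Gamma'|\nabla\sigma(u)|^2)$, and it is absorbed as before. Let $\eps\to0$, then $L\to\infty$, then $\lambda\to0$. Doing this for $\phi$ and for $-\phi$ proves (ii).

\emph{The model (ZR).} Let $c:=\min w^-$ and $\hat\sigma(\xi):=\Phi(\xi)/\sigma(\xi\vee c)$. Then $\hat\sigma\le\sigma$, with equality on $[c,\infty)$. The function $\hat\sigma$ is Lipschitz as a function of $\Phi$, and $2$-Lipschitz as a function of $\sigma$.

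For $x\sim y$ let $g_{xy}=-g_{yx}$ be the component of $g$ along the edge from $x$ to $y$, taken at its midpoint. Under $\QQ_\eps$, let jumps from $x$ to $y$ occur at rate $N^2\chi^{-1}r_{xy}(\eta_x)$, where
\[
r_{xy}(\xi):=\Phi(\xi)+\frac{\hat\sigma(\xi)g_{xy}}{2N}.
\]
The rates are multiplied by factors $1+z$ with $z=O(1/N)$ and $\Phi(\eta_x)z^2\le g_{xy}^2/(4N^2)$. Since $(1+z)\log(1+z)-z=\frac12z^2(1+O(z))$, the entropy is at most $(\frac14\|g\|^2+o(1))/\eps$.

The total jump rate is $O(N^2/\eps)$. Hence (ii) follows from Dynkin's formula for $N^{-d}\sum_x\eta_x\phi(x,t)$, whose martingale part has variance $O(\eps)$.

To prove \eqref{eq:goal}, consider $F:=N^{-d}\sum_xS(x,\eta_x,t)$. Put $w_x:=w(x,t)$, $D_x:=\Phi(\eta_x)-\Phi(w_x)$ and $\theta_x:=\theta(D_x)$. By \eqref{eq:sign}, a removal raises $F$ by at most $O(\eps\chi/\delta)$, and there are at most $M/\eps$ removals. A jump changes $F$ by $\eps(\theta_y-\theta_x+O(\chi/\delta))$. So, up to an error $O(\chi N^2/\delta)$ and a martingale of variance $O(\eps N^2)$, the function $F$ grows at most at the rate
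\[
N^{-d}\sum_x\partial_tS+N^{2-d}\sum_{x\sim y}r_{xy}(\eta_x)(\theta_y-\theta_x).
\]
Suppose first that $r_{xy}(\eta_x)$ is replaced by $r_{xy}(w_x)$. Summation by parts, Taylor's formula, \eqref{eq:S} and \eqref{eq:sign} show that the rate is then
\[
-N^{-d}\sum_x\theta_x\R[w](x,t)+O(\delta)+o(1)\le\int f_t+O(\delta)+o(1).
\]
The replacement produces, for each unordered edge, an error of at most
\[
N^{2-d}|\theta_y-\theta_x|\Big(-|D_y-D_x|+\frac CN\big(|D_x|+|D_y|\big)\Big).
\]
If $\theta_x\ne\theta_y$, then $|D_x|+|D_y|\le2\delta+2|D_y-D_x|$. Also $|\theta_y-\theta_x|\le2|D_y-D_x|/\delta$. For large $N$ the error is therefore at most
\[
N^{2-d}\,\frac2\delta\,\sup_{s\ge0}\,s\Big(\frac{C\delta}N-\frac s2\Big)\le C\delta N^{-d}.
\]
The sum over the edges is $O(\delta)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{thm}\label{thm:lower}
In both models, for every open $\mathcal O\subset\X$,
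\[
\liminf_{\eps\to0}\eps\log\PP(X^\eps\in\mathcal O)\ge-\inf_{\mathcal O}I .
\]
The sublevel sets of $I$ are compact.
\end{thm}

\begin{proof}
Let $(u,\nu,g)$ be admissible with $(u,\nu)\in\mathcal O$. Take the barrier $(w^-,w^+,\tilde g)$ of Proposition \ref{prop:recovery}, and the measures $\QQ_\eps$ that Proposition \ref{prop:tilt} attaches to it. With $\QQ_\eps$-probability tending to one we have $\iint|u^\eps-u|\le(6T+1)\gamma$.

Subtract \eqref{eq:weak} from Proposition \ref{prop:tilt} (ii). Up to $o(1)$, the difference $\int\phi\,\dd(\nu^\eps-\nu)$ equals
\[
\iint\Big((u^\eps-u)\partial_t\phi+\big(\Phi(u^\eps)-\Phi(w^-)\big)\Delta\phi+\big((\hat\sigma(u^\eps)-\sigma(w^-))\tilde g+\tilde J-J\big)\cdot\nabla\phi\Big).
\]
This is at most $C_\phi(\gamma+\sqrt\gamma\,\|\tilde g\|)$ in absolute value, and $\|\tilde g\|$ stays bounded as $\gamma\to0$. Hence $\QQ_\eps(X^\eps\in\mathcal O)\to1$ for small $\gamma$. The entropy inequality
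\[
\QQ(A)\log\big(1+1/\PP(A)\big)\le\log2+\mathrm{Ent}(\QQ|\PP)
\]
gives $\liminf\eps\log\PP(X^\eps\in\mathcal O)\ge-\frac14\|g\|^2-\A(u,\nu)-\gamma$. This proves the lower bound.

Now let $I(x_i)\le a$. By the lower bound there are $\eps_i\to0$ such that the events $A_i:=\{\mathrm{dist}(X^{\eps_i},x_i)<1/i\}$ satisfy $\eps_i\log\PP(A_i)\ge-a-1/i$. By Theorem \ref{thm:upper}, a subsequence of $(x_i)$ converges to a point with $I\le a$.
\end{proof}

\begin{cor}\label{cor:lln}
The only zero of $I$ is the kinetic solution of \eqref{eq:DK} with $\eps=0$. In both models $X^\eps$ converges to it in probability.
\end{cor}

\begin{proof}
By the two theorems $I$ has a zero, and $X^\eps$ concentrates near the set of zeros. Let $I(u,\nu)=0$. The admissible controls form a closed set and $\A\ge0$, so $g=0$ is admissible and $\A=0$. The functions of Lemma \ref{lem:smooth} then satisfy $\iint n_i(\psi-w_i)\to0$.

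Multiply $\partial_tw_i+\nabla\cdot J_i=f_i-n_i$ by $\Psi(x,w_i,t)$, with $\Psi$ as in Definition \ref{def:kin} (iii), and integrate. Against $n_i$ we may replace $\Psi(x,w_i,t)$ by $\Psi(x,\psi,t)$ with a vanishing error. The other terms converge by Lemma \ref{lem:smooth}. We obtain (iii) with $\eps=0$ and $q=\delta_0(\xi-u)\Phi'(\xi)|\nabla u|^2$. Property (ii) and the mass balance in (i) follow from admissibility.

For the initial trace let $v<\psi(\cdot,0)$ be smooth, and multiply instead by $w_i-v$. For small times $n_i(v-w_i)\le n_i(\psi-w_i)$. Also $|J_i\cdot\nabla w_i|\le C|J_i/\sigma(w_i)|\,|\nabla\sigma(w_i)|$. In the limit, for almost every small $t$,
\[
\int|u_t-v|^2\le\int|u_0-v|^2+C_v\int_0^t\!\!\int\big(1+|\nabla\sigma(u)|^2\big).
\]
Letting $t\to0$ and then $v\to u_0$ in $L^2$ gives the trace. So $(u,\nu)$ is a kinetic solution, and it is unique by \cite[Theorem 3.8]{LZ}.
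\end{proof}

\begin{cor}\label{cor:mass}
Let $\psi\equiv p$, $u_0\equiv c\le p$ and $0<b<c$. Then \eqref{eq:mass} holds in both models.
\end{cor}

\begin{proof}
Let $\Theta(b):=\int_{c-b}^c\log(\Phi(p)/\Phi(\xi))\,\dd\xi$. The mass balance and Jensen's inequality show that $\esssup_tZ^0_t\ge\Theta(b)-o(1)$ on the event $\{\nu^\eps(Q_T)\ge b\}$. So \eqref{eq:H1} gives the upper bound.

For $b<b'<c$, the path $u=c-b't/T$ with $\nu=(b'/T)\,\dd x\,\dd t$ and $g=0$ has cost $\Theta(b')$. It lies in the open set $\{\nu(Q_T)>b\}$. Apply Theorem \ref{thm:lower} and let $b'\downarrow b$.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{sec:aux}

The first lemma approximates an admissible path by smooth paths that stay away from the vacuum and from the obstacle.

\begin{lem}\label{lem:smooth}
Let $(u,\nu,g)$ be admissible and $J:=\sigma(u)g-\nabla\Phi(u)$. There are smooth functions $w_i,J_i,n_i,f_i$ on $\overline Q_T$ with
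\[
0<w_i<\psi,\qquad n_i\ge0,\qquad\partial_tw_i+\nabla\cdot J_i=f_i-n_i,
\]
and with the following properties.
\begin{itemize}
\item[(i)] $w_i\to u$, $J_i\to J$ and $f_i\to0$ in $L^1(Q_T)$, and $w_i(\cdot,0)\to u_0$ in $L^1(\T)$. Also $n_i\to\nu$ against continuous functions on $\overline Q_T$.
\item[(ii)] $\nabla\sigma(w_i)\to\nabla\sigma(u)$ and $(J_i+\nabla\Phi(w_i))/\sigma(w_i)\to g\one_{\{u>0\}}$ in $L^2(Q_T)$.
\item[(iii)] $\iint n_i\log(\Phi(\psi)/\Phi(w_i))\to\A(u,\nu)$.
\end{itemize}
If $u$ is continuous and positive on $\overline Q_T$ with $u(\cdot,0)=u_0$, then $w_i\to u$ uniformly.
\end{lem}

\begin{proof}
Write $J=\sigma(u)k$, where $k:=(g-2\nabla\sigma(u))\one_{\{u>0\}}$. Extend $u$ by $u_0$ for $t<0$ and by $u_T$ for $t\ge T$, and extend $J$ and $\nu$ by zero. Then $\partial_tu+\nabla\cdot J=-\nu$ on $\T\times\mathbb R$. Mollify at scale $r$ in space and at scale $\tau$ in time. Then map $[-\tau,T+\tau]$ affinely onto $[0,T]$, rescaling the flux and the sink accordingly. Call the result $(\bar u,\bar J,\bar\nu)$.

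Let $\beta$ be smooth, equal to $3s/2$ on $[0,s]$ and to the identity on $[2s,\infty)$, with $0\le\beta''\le C/s$. For $\lambda\in(\frac12,1)$ put
\[
w:=\lambda\beta(\bar u),\qquad J_w:=\lambda\beta'(\bar u)\bar J,\qquad n:=\lambda\beta'(\bar u)\bar\nu,\qquad f:=\lambda\beta''(\bar u)\nabla\bar u\cdot\bar J .
\]
These functions satisfy the required equation. We let $\tau\to0$, then $r\to0$, then $s\to0$, then $\lambda\to1$, and we take a diagonal sequence. Since $\bar u\le\psi+o(1)$ and $\min\psi>0$, we have $0<w<\psi$ eventually. The convergence of $w$, including that of its initial and final values to $u_0$ and $u_T$, is clear.

The limit $\tau\to0$ is harmless, since all functions are smooth in $x$. It replaces $\bar u$ and $\bar J$ by the spatial mollifications $u^r$ and $J^r$. For the limit $r\to0$ we claim that
\begin{equation}\label{eq:comm}
b(u^r)\nabla u^r\to b(u)\nabla u\quad\text{in }L^2(Q_T),\qquad\text{if $b$ is continuous and vanishes on }[0,s].
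\end{equation}
Write $u=v-z$, with $v:=u\vee\frac s2\in L^2(0,T;H^1)$ and $z:=(\frac s2-u)^+$. Only $z$ needs attention. If $u^r(x)>s$, then $v^r(x)>s$, and so $z(y)\le|v(y)-v^r(x)|\one_{\{u(y)\le s/2\}}$ for all $y$. Let $[\,\cdot\,]_r$ denote the average over the ball $B_r(x)$. The Cauchy--Schwarz and Poincar\'e inequalities give
\[
\one_{\{u^r>s\}}|\nabla z^r|^2\le C\,\big[|\nabla v|^2\big]_r\cdot\one_{\{u^r>s\}}\big[\one_{\{u\le s/2\}}\big]_r .
\]
The first factor converges in $L^1(Q_T)$. The second is bounded and tends to zero almost everywhere. This proves \eqref{eq:comm}.

Consequently, as $r\to0$, we have in $L^2(Q_T)$
\[
\nabla\sigma(w)\to\lambda\sigma'(\lambda\beta(u))\beta'(u)\nabla u,\qquad\frac{J_w}{\sigma(w)}\to\frac{\lambda\beta'(u)\sigma(u)}{\sigma(\lambda\beta(u))}\,k .
\]
Where $\beta'(u)\ne0$, the numbers $\lambda\beta(u)$ and $u$ are comparable. So these limits are dominated by $C|\nabla\sigma(u)|$ and $C|k|$. They tend to $\nabla\sigma(u)$ and $k$ as $s\to0$ and $\lambda\to1$. This gives (ii) and $J_w\to J$.

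By \eqref{eq:comm} and $\sigma\le C\xi\sigma'$,
\[
\lim_{r\to0}\lim_{\tau\to0}\iint|f|\le Ce(s),\qquad e(s):=\iint\one_{\{s<u<2s\}}|\nabla\sigma(u)||k| .
\]
Since $\sum_je(2^{-j})<\infty$, we can let $s\to0$ along a sequence for which $e(s)|\log s|\to0$. Then $\iint|f|(1+|\log\Phi(w)|)\to0$.

Next, $0\le n\le\bar\nu$ and $\bar\nu\to\nu$ weakly on $\overline Q_T$. Also
\[
\iint n=\int(w_0-w_T)+\iint f\to\int(u_0-u_T)=\nu(Q_T).
\]
Hence $n\to\nu$, and (i) is proved. Finally, the chain rule gives
\[
-\iint n\log\Phi(w)=\int\big(H(w_T)-H(w_0)\big)-2\iint\frac{J_w}{\sigma(w)}\cdot\nabla\sigma(w)-\iint f\log\Phi(w).
\]
The right side tends to $\int(H(u_T)-H(u_0))-2\iint k\cdot\nabla\sigma(u)$. Adding $\iint n\log\Phi(\psi)\to\int\log\Phi(\psi)\,\dd\nu$ gives (iii).
\end{proof}

The second lemma lowers a constant density from $c$ to $c'$ while removing mass only at the level $p$. Angle brackets denote the average over one period in $y$.

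\begin{lem}\label{lem:cell}
Let $0<c'\le c<p$ and $\gamma>0$. There are $S>0$ and piecewise smooth functions $W,\J,\mu,F$ of $(s,y)\in[0,S]\times\mathbb R$, $2$-periodic in $y$ and with $W$ continuous, such that
\begin{gather*}
\partial_sW+\partial_y\J=F-\mu,\qquad W(0,\cdot)=c,\qquad W(S,\cdot)=c',\qquad c'\le W\le p,\\
\mu\ge0,\qquad\mu=0\ \text{ on }\{W<p\},\qquad\int_0^S\langle|F|\rangle\,\dd s<\gamma,\\
\int_0^S\Big\langle\frac{|\J+\partial_y\Phi(W)|^2}{4\Phi(W)}\Big\rangle\dd s<\int_{c'}^c\log\frac{\Phi(p)}{\Phi(\xi)}\,\dd\xi+\gamma .
\end{gather*}
\end{lem}

\begin{proof}
If $c=c'$, take $W=c$. Otherwise let $V$ solve $\partial_sV=\partial_y^2\Phi(V)$ for $0<y<1$, with
\[
V(0,\cdot)=c',\qquad V(s,0)=p,\qquad\partial_yV(s,1)=0 .
\]
The mean of $V$ increases continuously from $c'$ towards $p$. At the time $s_1$ when it equals $c$, change the condition at $y=0$ to $\partial_yV=0$. The solution stays in $[c',p]$, where the equation is uniformly parabolic. By the classical theory \cite{LSU}, $V$ is continuous with values in $L^1(0,1)$, is smooth up to the boundary for $s\in(0,s_1]$ and for $s>s_1$, and tends to $c$ as $s\to\infty$.

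The inflow $j(s):=-\partial_y\Phi(V)(s,0)$ is nonnegative, vanishes for $s>s_1$, and has integral $c-c'$. We have
\[
\frac{\dd}{\dd s}\int_0^1H(V)\,\dd y=j\log\Phi(p)-\int_0^1\frac{|\partial_y\Phi(V)|^2}{\Phi(V)}\,\dd y .
\]
Integrating in time,
\begin{equation}\label{eq:cellcost}
\int_0^\infty\!\!\int_0^1\frac{|\partial_y\Phi(V)|^2}{\Phi(V)}\,\dd y\,\dd s=(c-c')\log\Phi(p)-H(c)+H(c')=\int_{c'}^c\log\frac{\Phi(p)}{\Phi(\xi)}\,\dd\xi .
\end{equation}

Fix a small $s_0$ and keep only the time intervals $[s_0,s_1]$ and $[s_1+s_0,1/s_0]$, on which $V$ is smooth. For small $r$ choose a smooth $Y:[0,1]\to[0,1]$ that equals $0$ on $[0,r]$ and $1$ on $[1-r,1]$, with $0\le Y'\le2$ and $Y'\to1$ almost everywhere as $r\to0$. Choose also a smooth nondecreasing $\zeta$ that vanishes near $0$ and equals $1$ on $[r,1]$. Run the two retained intervals \emph{backward} in time, and on them put
\[
W:=V(\cdot,Y),\qquad\J:=\zeta\,(\partial_y\Phi(V))(\cdot,Y),\qquad\mu:=j\zeta',\qquad F:=(Y'-1)(\partial_sV)(\cdot,Y).
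\]
Extend $\J$ to an odd $2$-periodic function of $y$, and the other three to even ones. The extensions are smooth, and $\partial_sW+\partial_y\J=F-\mu$ in the reversed time variable. If $\mu>0$, then $Y=0$ and $j>0$, so that $W=p$. As $r\to0$ we have $F\to0$ in $L^1$. The cost tends to the part of \eqref{eq:cellcost} that comes from the retained intervals.

Three gaps remain: from $c$ to the first piece, between the two pieces, and from the second piece to $c'$. They are small in $L^1$ if $s_0$, and then $r$, are small. Close each gap by linear interpolation over a short time interval, with $\J=\mu=0$ and $F=\partial_sW$. This adds the size of the gap to $\int\langle|F|\rangle\,\dd s$, and an arbitrarily small amount to the cost.
\end{proof}

\end{document}
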